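# The symplectic tilde geometries can be classified without amalgams

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ivanov and Shpectorov classified the flag-transitive tilde and Petersen-type geometries: there is one infinite series, and there are twelve sporadic examples. This paper gives a short proof of the part of their theorem that concerns the series. It covers existence, simple connectedness and uniqueness in every rank, with no machine computation and no classification of amalgams. It does not reprove the sporadic part, so it falls short of the full theorem.

## 1. Introduction

Geometries, flags and residues are understood as in [IS2]. In particular, geometries are residually connected and automorphisms preserve types. An *$s$-covering* is a surjective morphism that is an isomorphism on all residues of rank at most $s$. A *$T$-geometry* of rank $n$ has the diagram

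$$\underset{2}{\circ}-\underset{2}{\circ}\ \cdots\ \underset{2}{\circ}-\underset{2}{\circ}\overset{\sim}{=}\underset{2}{\circ}$$

with types $1,\dots,n$ from left to right. The last edge is the *tilde geometry*. This is the regular triple cover of the generalized quadrangle of $\mathrm{Sp}_4(2)\cong S_6$ whose automorphism group is $3\cdot S_6$. Its deck group is $O_3(3\cdot S_6)$.

Call an element of type $n-k$ a *$k$-cell*, and regard the geometry itself as its only $n$-cell. Cells with $k=0,1,2,3$ are *vertices*, *lines*, *quads* and *hexes*. We write incidence as containment, and identify a cell with the geometry of the smaller cells in it. An automorphism is *trivial on* a cell if it fixes that cell and all cells in it. The cells containing a vertex $v$ correspond to the subspaces of an $n$-dimensional $\mathbb F_2$-space $T_v$; a $k$-cell $C$ gives a $k$-dimensional subspace $T_vC$.

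The same language applies to the polar geometry $\mathcal P_n$ of a $2n$-dimensional symplectic $\mathbb F_2$-space $V$. Its $k$-cells are the totally isotropic subspaces $W$ of dimension $n-k$, and the cell $W$ is the polar geometry of $W^\perp/W$. Let $\Gamma_n$ be the collinearity graph on its vertices, the dual polar graph. Put $t_a(x)=x+(x,a)a$ and $d_n=(2^n-1)(2^n-2)/6$.

**Main Theorem.** *For every $n\ge3$ there is a flag-transitive, 2-simply connected $T$-geometry $\mathcal T_n$ of rank $n$ that 1-covers $\mathcal P_n$. Its automorphism group is a nonsplit extension $3^{d_n}\cdot\mathrm{Sp}_{2n}(2)$. Every flag-transitive $T$-geometry of rank $n$ whose hexes 1-cover $\mathcal P_3$ is isomorphic to $\mathcal T_n$.*

Thus $\mathcal T_n$ is the geometry $T_0(n)$ of [IS2]. The theorem settles the whole branch of the classification above $T_0(3)$. The Petersen-type geometries are not treated here. Neither are the $T$-geometries whose hexes fail to 1-cover $\mathcal P_3$, which by [IS2] belong to $M_{24}$, $He$, $Co_1$ and the Monster.

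The statement is not new. The series was constructed and proved simply connected in [IS1], and was found independently by Meierfrankenfeld. According to [IS2], simple connectedness in rank 3 was checked by coset enumeration in [Hei]. For the characterization see [ShSt], and for the complete classification see [Ivn, IS3].

Several ideas below come from this work. The cocycle of Proposition 2.3 is a combinatorial form of the module induced from $\Omega^-_{2n}(2).2$ in [IS1, IS2]. The kernel used in Lemma 4.1 belongs to the method of [IS2, §5]. As I recall them, the earlier treatments also factor out subgroups of order 3 in order to reach a building. What I offer as simplifications are Proposition 3.1, which replaces coset enumeration by one relation read from a pentagon, and Lemma 3.2, which gives both simple connectedness and uniqueness in higher rank. I have not compared these line by line with the earlier proofs.

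No result on $T$-geometries of rank above 2 is quoted. Besides elementary covering theory and classical geometry, we use three standard facts.

* **(F1)** [BCN, §9.4; Tit2]. The fundamental group of $\Gamma_n$ is normally generated by triangles and quadrangles (induced 4-cycles). Each triangle is a line, each quadrangle lies in a quad, and $\operatorname{Aut}\Gamma_n=\mathrm{Sp}_{2n}(2)$.
* **(F2)** [Tit1; Tit2; Ron, Ch. 4]. If all rank 3 residues of a connected chamber system of type $C_n$, $n\ge 3$, are buildings, then its universal 2-cover is a building. If every panel has three chambers, this building is $\mathcal P_n$.
* **(F3)** [Sei]. A flag-transitive subgroup of $L_n(2)$, $n\ge4$, or of $\mathrm{Sp}_{2n}(2)$, $n\ge2$, is the whole group, except for $\mathrm{Alt}(7)<L_4(2)$ and $\mathrm{Alt}(6)<\mathrm{Sp}_4(2)$.

The proof has two steps. Sections 2 and 3 determine all $T$-geometries that 1-cover $\mathcal P_n$, with no assumption of symmetry. Section 4 shows that, for a flag-transitive geometry, such a covering exists once it exists on the hexes.

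## 2. The geometries

A *cover* of $\Gamma_n$ will mean a graph covering in which triangles lift to triangles. Label the lines of $\mathcal P_2$ by the *duads* $ij\subset\{1,\dots,6\}$, so that two lines meet when their duads are disjoint. Transvections then act as transpositions.

**Lemma 2.1.** *Up to isomorphism, the tilde geometry gives the only triple cover of $\Gamma_2$ in which no quadrangle has a closed lift. Even permutations in $S_6$ centralize its deck group, and odd ones invert it. The pentagon with consecutive lines $12,34,15,23,45$ lifts to closed walks.*

*Proof.* The group $S_6$ is transitive on quadrangles and lifts to the tilde geometry. If one quadrangle had a closed lift, all would, and the cover would be trivial by (F1).

Now take any triple cover in which no quadrangle has a closed lift. Each quadrangle has a 3-cycle as its monodromy. By (F1), the cover is given by a class $c\in H^1(\Gamma_2,\mathbb F_3)$ that vanishes on triangles and on no quadrangle.

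Two opposite elements of the incidence graph are joined by three half-apartments. These form three quadrangles whose values, suitably oriented, sum to zero. Three nonzero elements of $\mathbb F_3$ with sum zero are equal. So the value of $c$ on a quadrangle determines its value on every quadrangle sharing a half-apartment with it. This relation connects all quadrangles: the component of a quadrangle is invariant under its root elations, and these generate $\mathrm{Sp}_4(2)$. Hence $c$ is unique up to sign.

Some element of $S_6$ reverses a quadrangle, so $S_6$ acts on $c$ by the sign character. The even permutation $(1\,2)(3\,5)$ reverses the pentagon, so $c$ vanishes on it. ∎

A *$T$-cover* is a connected cover of $\Gamma_n$ in which every component over every quad is the cover of Lemma 2.1.

**Lemma 2.2.** *The $T$-geometries with a 1-covering onto $\mathcal P_n$ correspond to the $T$-covers of $\Gamma_n$.*

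*Proof.* Given a $T$-cover, take as $k$-cells the components of the preimages of $k$-cells. The cells through a vertex correspond bijectively to those through its image, and every cell is connected. This gives the diagram, residual connectedness and the 1-covering.

Conversely, let $f$ be a 1-covering. It is an isomorphism on the residue of each vertex, since the two projective geometries have equally many maximal flags. It is also bijective on the vertices of each line. So it induces a cover of $\Gamma_n$, and the cells are the components of the preimages of cells. On a quad, $f$ has degree 3. By Lemma 2.1 the tilde geometry contains no quadrangle, so no quadrangle has a closed lift under $f$. Hence $f$ is a $T$-cover. ∎

**Proposition 2.3.** *The graph $\Gamma_n$ has a $T$-cover for every $n\ge2$.*

*Proof.* Let $q$ be a quadratic form of minus type that polarizes to the symplectic form. Over $\mathbb F_4$ its maximal singular subspaces fall into two families. Fix one family, and fix $\omega\in\mathbb F_4\setminus\mathbb F_2$.

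Call a line $M$ *singular* if $q(M)=0$. Its vertices are then the three nonzero vectors of the anisotropic plane $M^\perp/M$. Exactly one member of the chosen family contains $M\otimes\mathbb F_4$, and it gives a singular point of $(M^\perp/M)\otimes\mathbb F_4$. Exactly one isometry of order 3 of $M^\perp/M$ acts on that point by $\omega$. Use it to order the vertices of $M$ cyclically. A reflection $t_a$, $q(a)=1$, interchanges the two families, so it reverses all these orders.

Let $c_q$ be $\pm1\in\mathbb F_3$ on the directed edges of singular lines, according to the cyclic order, and $0$ on other edges. It sums to zero on triangles.

Let $W$ be a quad. If $q(W)\ne0$, then $c_q$ is zero on this quad. Suppose $q(W)=0$. A quadrangle in it has consecutive lines $x,y,x',y'$ with
$$W^\perp/W=\langle x,x'\rangle\perp\langle y,y'\rangle .$$
Exactly one of these planes is anisotropic, say the second. Then at least one of $x,x'$ is singular. If only one is, the quadrangle has value $\pm1$. If both are, the reflection in $x+x'$ maps the edge on $x$ to the reverse of the edge on $x'$. The two edges therefore contribute equally, and the value is $\pm2\neq0$. By Lemma 2.1, $c_q$ restricts on the quad to the class $\pm c$.

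Every $W$ is singular for some $q$. Hence the vector-valued cocycle $(c_q)_q$ restricts on each quad to $c$ times a nonzero vector. Any component of the cover it defines is a $T$-cover. ∎

Take the quotient of $\pi_1(\Gamma_n)$ by the normal subgroup generated by all closed walks in quads on which $c$ vanishes. Call it $D=D_n$. The regular cover with deck group $D$ covers every $T$-cover. Since a $T$-cover exists, this cover is itself one. Define $\mathcal T_n$ to be its geometry, with 1-covering $f:\mathcal T_n\to\mathcal P_n$.

The definition is invariant under $\mathrm{Sp}_{2n}(2)$, so the lifts of this group form a flag-transitive group $\widehat G=D.\mathrm{Sp}_{2n}(2)$. The group $D$ acts freely on vertices and on lines. The stabilizer $X(Q)$ in $D$ of a quad $Q$ has order 3. By (F1), the groups $X(Q)$ generate $D$.

**Lemma 2.4.** *Let $v$ be a vertex of $\mathcal T_n$, and let $U$ be the group generated by the lifts fixing $v$ of the $t_a$, $a\in f(v)$. Then $U$ acts on the $d_n$ groups $X(Q)$, $Q\ni v$, by distinct characters. Any of these groups that commute pairwise therefore generate their direct product.*

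*Proof.* On the quad $f(Q)$, the element $t_a$ is trivial if $a\in f(Q)$ and is a transvection otherwise. By Lemma 2.1, it centralizes $X(Q)$ exactly when $a\in f(Q)$. So the character determines $Q$. ∎

## 3. Simple connectedness

We begin in rank 3. Fix a quad $Q$ of $\mathcal T_3$ and a duad labelling of $f(Q)$. Give each line of $Q$ the label of its image. A line $m\subset Q$ lies in two further quads $R,R'$. Put $E(m)=\langle X(R),X(R')\rangle$.

**Proposition 3.1.** *There are subgroups $E_1,\dots,E_6\le D_3$ of order at most 3 such that $E(m)=E_iE_j$ whenever $m$ has label $ij$, and*
$$D_3=X(Q)E_1\cdots E_6 .$$
*The group $D_3$ is elementary abelian of order $3^7$. It is generated by the groups $X(R)$ for the seven quads $R$ through any one vertex.*

*Proof.* Write $f(Q)=\langle p\rangle$ and choose $r$ with $(p,r)=1$. Identify the nonzero vectors of $\langle p,r\rangle^\perp$ with duads, so that the line labelled $a$ is $\langle p,a\rangle$. The three quads on this line are $\langle p\rangle$, $\langle a\rangle$ and $\langle a+p\rangle$.

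For a duad $b$ put $u_b=t_bt_{b+p}$. Then
$$u_b(x)=x+(x,p)b+(x,b+p)p,$$
$$u_{b'}u_b(x)=x+(x,p)(b+b')+\big[(x,b+b')+(x,p)(b,b')\big]p .$$
So the $u_b$ are commuting involutions, and $u_{ij}u_{ik}=u_{jk}$. They are trivial on $f(Q)$. Replace them by their lifts that are trivial on $Q$. These satisfy the same relations and centralize $X(Q)$.

Let $m$ have label $a$. Counting transvections and using Lemma 2.1 gives three rules.

* If $b=a$, then $u_b$ inverts $X(R)$ and $X(R')$.
* If $b$ is disjoint from $a$, then $u_b$ centralizes $E(m)$.
* Otherwise $u_b$ interchanges $X(R)$ and $X(R')$.

*Step 1: a relation.* Take a pentagon in $Q$ with lines $m_1,\dots,m_5$ labelled
$$(a_1,\dots,a_5)=(12,34,15,23,45).$$
With indices modulo 5, let $v_i$ be the common vertex of $m_i$ and $m_{i+1}$. Then $f(v_i)=\langle p,a_i,a_{i+1}\rangle$. Let $w_i$ be the neighbour of $v_i$ over $\langle r,a_i,a_{i+1}\rangle$, and let $R_i$ be the quad on $m_i$ over $\langle a_i\rangle$.

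The vertices $w_{i-1},v_{i-1},v_i,w_i$ lie in $R_i$, and their images form a quadrangle. So the neighbour of $w_{i-1}$ over $f(w_i)$ is $y_iw_i$, where $y_i$ generates $X(R_i)$. The $f(w_i)$ form a pentagon with the same labels in the quad $\langle r\rangle$, and it lifts to a closed walk. Its lift from $w_0$ passes through $y_1w_1,\ y_1y_2w_2,\dots$, so
$$y_1y_2y_3y_4y_5=1. \tag{1}$$

*Step 2: three conjugations.* The involution $g=u_{16}$ centralizes $y_2,y_4,y_5$. By (1), $y_1y_2y_3=y_1^g\,y_2\,y_3^g$. Thus
$$sy_2=y_2s',\qquad\text{where } s=(y_1^g)^{-1}y_1\in E(m_1),\quad s'=y_3^g\,y_3^{-1}\in E(m_3).$$

Next, $u_{34}$ centralizes $s$ and $s'$ and inverts $y_2$. So also $sy_2^{-1}=y_2^{-1}s'$. Hence $y_2^2$ commutes with $s$. As $y_2$ has order 3, we get $s=s'$.

Finally, $u_{26}$ centralizes $s'$, and hence $s$. Since $u_{26}=g\,u_{12}$, it sends $y_1$ to $(y_1^g)^{-1}$ and $y_1^g$ to $y_1^{-1}$. Therefore
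$$(y_1^g)^{-1}y_1=y_1(y_1^g)^{-1},$$
and $E(m_1)=\langle y_1,y_1^g\rangle$ is abelian. The six letters may be permuted, and the pentagon may be lifted through any line over $f(m_1)$. So every $E(m)$ is elementary abelian.

*Step 3: the six subgroups.* For $m$ labelled $ij$, put $E_i(m)=[E(m),u_{ik}]$, where $k\ne i,j$. This has order at most 3. It does not depend on $k$, because $u_{ik}u_{il}=u_{kl}$ centralizes $E(m)$. Since $u_{ik}u_{jk}=u_{ij}$ inverts $E(m)$, we have $E(m)=E_i(m)\times E_j(m)$.

The elements $s$ and $s'$ generate $E_1(m_1)$ and $E_1(m_3)$. After permuting letters, the equation $s=s'$ therefore says the following. If $m,m'$ have distinct labels $ij,ik$ and meet a common line of $Q$, then $E_i(m)=E_i(m')$.

The lines $ij$ and $ik$ of $f(Q)$ have three transversals, and any two of these complete a quadrangle. Lifted at $m$, the transversals thus lead to all three lines of $Q$ labelled $ik$. It follows that $E_i=E_i(m)$ is independent of $m$.

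Any two of the $E_i$ lie in a common $E(m)$, so they commute. The group $X(Q)$ preserves labels and commutes with the $u_b$. It therefore normalizes each $E_i$, and so centralizes it. Thus $E=X(Q)E_1\cdots E_6$ is elementary abelian of order at most $3^7$.

*Step 4: generation.* Let $F$ be the set of vertices in or adjacent to $Q$. We claim that every neighbour $x'$ of a vertex $x\in F$ lies in $EF$. This is clear if $x\in Q$. Otherwise let $v\in Q$ be adjacent to $x$, and take a quad $R$ containing the lines $vx$ and $xx'$. Since $\dim T_v=3$, it shares a line $m$ with $Q$, so $X(R)\le E$. In the generalized quadrangle $f(R)$, the vertex $f(x')$ lies on $f(m)$ or is adjacent to a vertex of it. Hence $x'\in X(R)F$, as claimed.

By connectedness, $EF$ contains every vertex. A vertex of $F$ over $f(Q)$ lies in $Q$, because a line joining two vertices of $f(Q)$ lies in $f(Q)$. So for $d\in D_3$ and $v\in Q$ we have $dv\in E\,X(Q)v$, and hence $d\in E$. Thus $D_3=E$. Lemma 2.4 gives the order and the last assertion. ∎

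The next lemma passes from rank 3 to any rank. It does not assume a map to $\mathcal P_n$.

**Lemma 3.2.** *Let $\mathcal G$ be a $T$-geometry of rank $n\ge3$, with a subgroup $X(Q)\le\operatorname{Aut}\mathcal G$ given for each quad $Q$. For a hex $Y$ put $E(Y)=\langle X(Q):Q\subset Y\rangle$. Suppose that each hex $Y$ can be identified with $\mathcal T_3$ so that $E(Y)$ acts faithfully on $Y$ as $D_3$, with $X(Q)$ the stabilizer of $Q$.*

*Then the $X(Q)$ generate an elementary abelian 3-group, and those with $Q$ through any one vertex already generate it.*

*Proof.* Two quads on a common line lie in a hex. So for every line $m$, the group $\langle X(R):R\supset m\rangle$ is abelian.

Let $Y,Y'$ be hexes containing a quad $Q$, and fix a duad labelling of $Q/X(Q)$. Proposition 3.1 gives
$$E(Y)=X(Q)E_1\cdots E_6,\qquad E(Y')=X(Q)E'_1\cdots E'_6 .$$
Given $i$ and $j$, choose a line $m\subset Q$ whose label contains both. Then $E_i$ and $E'_j$ lie in the abelian group $\langle X(R):R\supset m\rangle$. Hence $E(Y)$ and $E(Y')$ commute.

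Given quads $R,R'$ through a vertex $v$, choose a quad $Q$ through $v$ that shares a line with each. There are hexes $Y\supset Q,R$ and $Y'\supset Q,R'$. So $X(R)$ and $X(R')$ commute, and $N(v)=\langle X(R):R\ni v\rangle$ is elementary abelian.

Let $w$ be adjacent to $v$. Each quad $R\ni w$ lies in a hex $Y$ containing the line $vw$. By Proposition 3.1, $X(R)\le E(Y)\le N(v)$. Thus $N(w)\le N(v)$, and by connectedness all these groups coincide. ∎

**Theorem 3.3.** *Let $n\ge3$.*

1. *$D_n$ is elementary abelian of order $3^{d_n}$ and is irreducible under $\mathrm{Sp}_{2n}(2)$.*
2. *$\mathcal T_n$ is 2-simply connected.*
3. *$\operatorname{Aut}\mathcal T_n=\widehat G$, and $\mathcal T_n$ is the only flag-transitive $T$-geometry that 1-covers $\mathcal P_n$.*
4. *$\widehat G$ does not split over $D_n$.*

*Proof.* (1) A hex $Y$ of $\mathcal T_n$ is a $T$-cover of $\Gamma_3$, so it is a quotient of $\mathcal T_3$ by a subgroup of $D_3$. The stabilizer of $Y$ in $D$ acts faithfully on $Y$ as its deck group, which is a quotient of $D_3$. By Lemma 2.4 this stabilizer has order at least $3^7$. Hence $Y\cong\mathcal T_3$, and Lemma 3.2 applies.

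Together with Lemma 2.4 it gives
$$D=\bigoplus_{Q\ni v}X(Q).$$
A $U$-invariant subgroup is a sum of some of these summands, and the stabilizer of $v$ permutes them transitively. So $D$ is irreducible.

(2) A geometry that 2-covers $\mathcal T_n$ is a $T$-geometry that 1-covers $\mathcal P_n$. It is therefore a quotient of the finite geometry $\mathcal T_n$, and the 2-covering is an isomorphism.

(3) Let $\mathcal G=\mathcal T_n/D_0$ be a $T$-cover. Relate two vertices if they lie in a quad $Q$ and in one orbit of $O_3(\operatorname{Aut}Q)$. Since $D$ is abelian and is generated by the $X(Q)$ through any vertex, the equivalence classes so generated are the fibres over $\Gamma_n$. Hence every automorphism of $\mathcal G$ descends to $\Gamma_n$. For $D_0=1$ this gives $\operatorname{Aut}\mathcal T_n=\widehat G$.

If $\mathcal G$ is flag-transitive, then by (F3) its group induces all of $\mathrm{Sp}_{2n}(2)$. So $D_0$ is invariant. As $D_0\ne D$, part (1) gives $D_0=1$.

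(4) Suppose $S$ is a complement. The stabilizer $B$ of a maximal flag is a Sylow 2-subgroup of $\widehat G$, so we may assume $B\le S$. Let $C$ be the vertex or the line of this flag. Then $\widehat G_C$ maps isomorphically onto a parabolic subgroup, and $O=O_2(\widehat G_C)\le B$ contains lifts of all $t_a$ with $a\in f(C)$.

No subspace of dimension $n-2$ contains $f(C)$. By the proof of Lemma 2.4, therefore, $C_D(O)=1$. So the normalizer of $O$ in $D\widehat G_C$ is $\widehat G_C$. The complement $S\cap D\widehat G_C$ normalizes $O$, and hence equals $\widehat G_C$. But the stabilizers of an incident vertex and line generate $\widehat G$, by connectedness. This is a contradiction. ∎

## 4. Local characterization

Let $G\le\operatorname{Aut}\mathcal G$ be flag-transitive on a $T$-geometry $\mathcal G$ of rank $n\ge4$ whose hexes 1-cover $\mathcal P_3$. No finiteness is assumed. By Theorem 3.3, every hex $Y$ is isomorphic to $\mathcal T_3$. Write $D(Y)=O_3(\operatorname{Aut}Y)$ for its deck group. We shall construct groups $X(Q)$ to which Lemma 3.2 applies.

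Let $K_1(v)$ be the subgroup of $G$ fixing a vertex $v$ and all its neighbours. It fixes every cell through $v$. For $g\in K_1(v)$ and $x,y\in T_v$, put $\beta_g(x,y)=1$ if $x,y$ span a quad on which $g$ is nontrivial, and $\beta_g(x,y)=0$ otherwise.

**Lemma 4.1.** *The map $g\mapsto\beta_g$ is a homomorphism into the group of alternating bilinear forms on $T_v$. If $Z\ni v$ is a $k$-cell with $k\ge3$, then $g$ is trivial on $Z$ exactly when $\beta_g$ vanishes on $T_vZ$. The stabilizer in $G$ of a maximal flag is a finite 2-group.*

*Proof.* First work in a hex $Y\ni v$, with $v$ over the subspace $L$ of a 6-dimensional symplectic space $V$. Identify $T_vY$ with $V/L$ by sending a cell $W$ to $W^\perp/L$. The image $\bar g\in\mathrm{Sp}_6(2)$ of $g$ is trivial on $L$ and on $V/L$. So
$$\beta(x,y)=(\bar gx+x,\,y)$$
is a bilinear form on $V/L$, additive in $\bar g$.

The element $\bar g$ is trivial on a cell $W\subset L$ exactly when $\beta$ vanishes on $W^\perp/L$. Since $g$ fixes $v$, it is trivial on a cell through $v$ exactly when $\bar g$ is trivial on the image. Applied to lines, this shows that $\beta$ is alternating. Applied to quads, it shows that $\beta$ is the restriction of $\beta_g$. Bilinearity involves only three vectors at a time, so the first assertion follows. We also see that an automorphism of a hex is trivial if it is trivial on all quads through one vertex.

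Suppose $g$ is trivial on all quads of $Z$ through $v$. Then it is trivial on all hexes of $Z$ through $v$. If $w$ is a neighbour of $v$ in $Z$, every quad of $Z$ through $w$ lies in one of these hexes. So the supposition passes from $v$ to $w$, and by connectedness $g$ is trivial on $Z$. The converse is clear.

Taking $Z=\mathcal G$ shows that $K_1(v)$ is a finite 2-group. The stabilizer of a maximal flag through $v$ induces a 2-group on $T_v$. The kernel of that action induces a 2-group on the neighbours of $v$, since each line has only two other vertices. This proves the last assertion. ∎

**Lemma 4.2.** *Each quad stabilizer $G_Q$ has a normal subgroup $X(Q)$ of order 3 that fixes all cells containing $Q$ and acts on every hex $Y\supset Q$ as the stabilizer of $Q$ in $D(Y)$. These subgroups are permuted by conjugation in $G$.*

*Proof.* Let $H$ consist of the elements of $G_Q$ that fix all cells containing $Q$. The stabilizer of a maximal chain of cells containing $Q$ is finite and flag-transitive on $Q$. Its image in $3\cdot S_6$ has order divisible by 135, and so contains $O_3(3\cdot S_6)$. Modulo $H$ this stabilizer is a 2-group. Hence some 3-element $z\in H$ induces a generator of $O_3(\operatorname{Aut}Q)$.

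Let $Y\supset Q$ be a hex. The image of $z$ in $\mathrm{Sp}_6(2)$ fixes a vector $p$ and is trivial on $p^\perp/\langle p\rangle$. Such elements form a 2-group, so the image is trivial. Thus $z$ acts on $Y$ as an element of $D(Y)$.

Let $H_0$ consist of the elements of $H$ that act on every hex $Y\supset Q$ as elements of $D(Y)$. It is normal in $G_Q$. We have $H_0=K\langle z\rangle$, where $K$ is the kernel of $H_0$ on $Q$. Deck transformations act freely, so $K$ is trivial on every hex containing $Q$. For $v\in Q$ it follows that $K\le K_1(v)$, and that $T_vQ$ lies in the radical of $\beta_g$ for all $g\in K$.

Let $Z\supset Q$ be a 4-cell. There are only two alternating forms on the plane $T_vZ/T_vQ$. By Lemma 4.1, $K$ induces on $Z$ a group of order at most 2. Since $z$ fixes $Z$ and normalizes $K$, the group $[K,z]$ is trivial on $Z$. Every quad through $v$ lies in such a $Z$, so $[K,z]=1$ by Lemma 4.1.

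Hence $H_0=K\times\langle z\rangle$ with $K$ a 2-group. The subgroup $X(Q)=O_3(H_0)$ has the required properties. ∎

**Lemma 4.3.** *The group $N$ generated by all the $X(Q)$ is an elementary abelian normal 3-subgroup of $G$. It acts freely on vertices and on lines. The stabilizer in $N$ of a quad $Q$ is $X(Q)$, and that of a hex $Y$ acts faithfully on $Y$ as $D(Y)$.*

*Proof.* The group $E(Y)=\langle X(Q):Q\subset Y\rangle$ induces $D(Y)$ on $Y$ and fixes all cells containing $Y$. Its kernel $E_0$ on $Y$ therefore fixes a maximal flag, and is a 2-group. For each $Q\subset Y$, the group $E_0$ fixes $Q$ and so normalizes $X(Q)$. Thus
$$[E_0,X(Q)]\le E_0\cap X(Q)=1 .$$
So $E(Y)$ is nilpotent. Being generated by elements of order 3, it is a 3-group, and $E_0=1$. Lemma 3.2 now shows that $N$ is elementary abelian.

By (F3), $G_v$ induces a nonabelian simple group on $T_v$. Its normal 3-subgroup $N_v$ is thus trivial on $T_v$ and fixes a maximal flag. Hence $N_v=1$.

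Let $C$ be a quad or a hex. Then $N_C$ acts faithfully on $C$, as a normal 3-subgroup of a flag-transitive group. By (F3) its image in $\mathrm{Sp}_4(2)$ or $\mathrm{Sp}_6(2)$ is trivial. Therefore $N_Q=X(Q)$ and $N_Y=E(Y)$.

Finally, the stabilizer $N_m$ of a line has order at most 3. It acts on the $\mathbb F_2$-space of dimension $n-1$ whose subspaces are the cells containing $m$, and it leaves some 2-dimensional subspace invariant. So it fixes a hex $Y\supset m$. As $D(Y)$ acts freely on lines, $N_m=1$. ∎

*Proof of the Main Theorem.* By Theorem 3.3, it suffices to show that the geometry $\mathcal G$ of this section 1-covers $\mathcal P_n$.

Let $\mathcal C$ be the chamber system of $\mathcal G$. Each residue of $\mathcal C/N$ is the quotient of a residue $\mathcal R$ of $\mathcal C$ by its stabilizer $N_{\mathcal R}$. Suppose $\mathcal R$ has type $J$, with $|J|\le3$. Lemma 4.3 leaves three cases.

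* If $J$ omits $n-1$ or $n$, then $N_{\mathcal R}$ fixes a line or a vertex, and is trivial. Here $\mathcal R$ is a product of projective geometries.
* If $J$ contains $n-1$ and $n$ but not $n-2$, then $N_{\mathcal R}=X(Q)$ for a quad $Q$. The quotient is $\mathcal P_2$, or its product with a panel.
* If $J=\{n-2,n-1,n\}$, the quotient is $Y/D(Y)=\mathcal P_3$.

Thus $\mathcal C\to\mathcal C/N$ is bijective on panels, and by (F2) the universal 2-cover of $\mathcal C/N$ is $\mathcal P_n$. The lifts of $G/N$ form a flag-transitive subgroup of $\mathrm{Sp}_{2n}(2)$, in which the deck group is a proper normal subgroup. By (F3) this subgroup is the simple group $\mathrm{Sp}_{2n}(2)$, so the deck group is trivial. Hence $\mathcal C/N\cong\mathcal P_n$, and $\mathcal G$ 1-covers $\mathcal P_n$. ∎

## 5. Applications

**Covers without symmetry.** Lemma 2.2 and Theorem 3.3 also describe the examples that are not flag-transitive.

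**Corollary 5.1.** *For $n\ge3$, the $T$-geometries that 1-cover $\mathcal P_n$ are the quotients $\mathcal T_n/D_0$, where $D_0\le D_n$ contains no $X(Q)$. In particular, all of them are finite.*

**Groups.** A flag-transitive subgroup of $\widehat G$ maps onto $\mathrm{Sp}_{2n}(2)$ by (F3). It meets $D$ nontrivially because the extension does not split, and so contains $D$ by irreducibility. This gives the following.

**Corollary 5.2.** *For $n\ge3$, the only flag-transitive automorphism group of $\mathcal T_n$ is $3^{d_n}\cdot\mathrm{Sp}_{2n}(2)$.*

**The remaining cases.** To obtain the full theorem of [IS2], one must still classify the Petersen-type geometries, the rank 3 $T$-geometries that do not 1-cover $\mathcal P_3$, and the extensions of the latter. For these I have no proof simpler than the one in [Ivn, IS3].

## References

[BCN] A. E. Brouwer, A. M. Cohen and A. Neumaier, *Distance-regular graphs*, Springer-Verlag, Berlin, 1989.

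[Hei] S. Heiss, *On a parabolic system of type $M_{24}$*, J. Algebra **142** (1991), 188–200.

[Ivn] A. A. Ivanov, *Geometry of sporadic groups I: Petersen and tilde geometries*, Cambridge Univ. Press, 1999.

[IS1] A. A. Ivanov and S. V. Shpectorov, *An infinite family of simply connected flag-transitive tilde geometries*, Geom. Dedicata **45** (1993), 1–23.

[IS2] ———, *The flag-transitive tilde and Petersen-type geometries are all known*, Bull. Amer. Math. Soc. **31** (1994), 173–184.

[IS3] ———, *Geometry of sporadic groups II: Representations and amalgams*, Cambridge Univ. Press, 2002.

[Ron] M. A. Ronan, *Lectures on buildings*, Academic Press, Boston, 1989.

[Sei] G. M. Seitz, *Flag-transitive subgroups of Chevalley groups*, Ann. of Math. (2) **97** (1973), 27–56.

[ShSt] S. V. Shpectorov and G. Stroth, *Classification of certain types of tilde geometries*, Geom. Dedicata **49** (1994), 155–172.

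[Tit1] J. Tits, *Buildings of spherical type and finite BN-pairs*, Lecture Notes in Math., vol. 386, Springer-Verlag, 1974.

[Tit2] ———, *A local approach to buildings*, The Geometric Vein, Springer-Verlag, 1982, pp. 519–547.
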